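\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\caE}{\mathcal E}
\newcommand{\caO}{\mathcal O}
\newcommand{\caW}{\mathcal W}
\newcommand{\brho}{\overline\rho}

\title[Homogenized wave equations in locally periodic media]
{A Statute of Limitations\,;\ Homogenized Wave Equations in Locally Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

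\begin{document}

\begin{abstract}
This article determines how long homogenization remains accurate for wave
equations with coefficients $\rho(x,x/\eps)$, $a(x,x/\eps)$ that are merely
bounded in the periodic variable. From $n$ correctors we construct a high
order homogenized differential equation that is well posed for every $\eps$.
If the coefficients have $m$ derivatives in the slow variable, with
$n\le m\le 2n$, the error in energy is $O(\eps^n+\eps^mt)$. The constants are
controlled as $n,m\to\infty$. It follows that homogenization is accurate for
$t\ll\eps^{-\gamma}$ in media of class $C^\gamma$, and up to
$t=\exp(c\,\eps^{-1/\sigma})$ in media of Gevrey class $\sigma\ge1$. Examples
in every dimension show that these time scales are optimal, apart from the
value of $c$. For purely periodic media the estimate sharpens those of
Allaire, Lamacz and Rauch and of Duerinckx, Gloria and Ruf.
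\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periodic media, locally periodic media, and long times}

Consider the wave equation on $\RR^{1+d}$,
\begin{equation}\label{eq:wave}
\rho(x,x/\eps+\theta)\,\partial_t^2u^\eps_\theta
-\dive\big(a(x,x/\eps+\theta)\nabla u^\eps_\theta\big)=f(t,x),
\qquad u^\eps_\theta=f=0\ \text{ for }t\le0 .
\end{equation}
The real function $\rho(x,y)$ and the real symmetric matrix $a(x,y)$ are
defined for $x\in\RR^d$ and $y\in\TT^d=\RR^d/\ZZ^d$. They are measurable, and
for some $\lambda>0$,
\[
\lambda\le\rho\le\lambda^{-1},\qquad \lambda I\le a\le\lambda^{-1}I .
\]
The phase $\theta\in\TT^d$ fixes the position of the microstructure. The usual
problem is $\theta=0$. The source belongs to $C^\infty(\RR;H^\infty(\RR^d))$.

No regularity in $y$ is assumed. The medium is \emph{of class $C^\gamma$} if
$\rho(\cdot,y)$ and $a(\cdot,y)$ are bounded in $C^\gamma(\RR^d)$ uniformly
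in $y$. It is \emph{of Gevrey class $\sigma\ge1$} if for some $A$,
\[
\|\partial_x^\alpha\rho\|_\infty+\|\partial_x^\alpha a\|_\infty
\le A^{|\alpha|}(\alpha!)^\sigma,\qquad \alpha\ne0 .
\]
It is \emph{periodic} if $\rho$ and $a$ do not depend on $x$.

In periodic media, dispersion appears at times $\eps^{-2}$. This was found by
Santosa and Symes \cite{SS} and justified in \cite{Lam}, \cite{DLS}. Benoit
and Gloria \cite{BG} reached every time scale $\eps^{-N}$ with error
$O(\eps)$; see also \cite{AP20}. Allaire, Lamacz and Rauch \cite{ALR} obtained
arbitrary accuracy as well. They use an ansatz that goes back to \cite{BP}, in
which the leading profile depends on $\eps$, and which they call
\emph{criminal}. With $2k+2$ correctors, their main theorem bounds the error
in energy by
\begin{equation}\label{eq:ALR}
C_{k,f}\,\eps^{2k+1}\langle t\rangle,\qquad \langle t\rangle:=(1+t^2)^{1/2}.
\end{equation}
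Duerinckx, Gloria and Ruf \cite[Theorem 1]{DGR} improved this. With $\ell$
correctors, and $\rho=1$, their bound is
\begin{equation}\label{eq:DGR}
(C\eps)^\ell\,\langle t\rangle\,
\big\|\langle\partial_{t,x}\rangle^{C\ell}f\big\|_{L^1((0,t);L^2)} .
\end{equation}

All of these works use effective equations with constant coefficients. The
criminal path for $a(x,x/\eps)$ is left open in \cite[end of Section 3]{ALR}.
The best result known to us for such media is that of Abdulle and Pouchon
\cite{AP18}, which has error $O(\eps)$ on the time scale $\eps^{-2}$. The
present paper treats all orders, and finds the time at which homogenization
fails.

\subsection{A variational form of the criminal ansatz}

Denote by $\Pi$ the mean over $y\in\TT^d$, and set $\brho:=\Pi\rho$,
$\nabla^\eps:=\nabla_x+\eps^{-1}\nabla_y$, and
\[
L_0:=-\dive_ya\nabla_y,\qquad
L_1:=-\dive_xa\nabla_y-\dive_ya\nabla_x,\qquad
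L_2:=-\dive_xa\nabla_x .
\]
The \emph{correctors} $\chi_j$ map functions of $x$ to functions of $x,y$.
The \emph{source correctors} $q_j$ act on functions of $t,x,y$. They are
defined by $\chi_0=I$ and the cell problems
\begin{gather}
L_0\chi_j+L_1\chi_{j-1}+L_2\chi_{j-2}=\rho\sum_{l=1}^j\chi_{j-l}h_l,
\qquad \Pi\chi_j=0,\quad j\ge1,\label{eq:chi}\\
L_0q_j+L_1q_{j-1}+(L_2+\rho\partial_t^2)q_{j-2}+\rho\sum_{l=0}^j\chi_{j-l}s_l
=\delta_{j0}I,\qquad \Pi q_j=0,\quad j\ge0 .\label{eq:q}
\end{gather}
Terms with negative index vanish. The operators $h_j$ and $s_j$ have values
independent of $y$, and are determined by the solvability of the $j$th problem.

\begin{definition}[\bf Variational criminal approximation]\label{def:V}
For $n\ge1$ put
\[
T:=\sum_{j=0}^n\eps^j\chi_j,\qquad Q:=\sum_{j=0}^{n-2}\eps^{j+2}q_j,\qquad
M:=T^*\rho\,T,\qquad K:=(\nabla^\eps T)^*a\,\nabla^\eps T,
\]
where $^*$ is the transpose from $L^2(\RR^d\times\TT^d)$ to $L^2(\RR^d)$.

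$\bullet$ The profile $v(t,x)$ is the finite energy solution, vanishing for
$t\le0$, of
\begin{equation}\label{eq:eff}
M\partial_t^2v+Kv
=T^*\Big[f-\big(\rho\partial_t^2-\nabla^\eps\cdot a\nabla^\eps\big)Qf\Big].
\end{equation}

$\bullet$ The two scale profile is $V:=Tv+Qf$.

$\bullet$ The approximate solution is $J_\theta V$, where
$(J_\theta\Phi)(x):=(P^\eps\Phi)(x,x/\eps+\theta)$ and $P^\eps$ is the Fourier
projection in $x$ onto $|\xi|\le1/\eps$.
\end{definition}

The operators $M$ and $K$ are differential operators in $x$. They are
polynomials in $\eps$ and do not depend on $\theta$. At $\eps=0$ the left side
of \eqref{eq:eff} is the classical homogenized wave operator. Both operators
are symmetric and nonnegative, so \eqref{eq:eff} is well posed as it stands.
Section \ref{sec:wp} gives its precise meaning.

The variation of the medium and the size of the source are measured by
\begin{gather*}
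\mu_m:=m\max_{1\le|\alpha|\le m}
\Big(\frac{\|\partial_x^\alpha\rho\|_\infty+\|\partial_x^\alpha a\|_\infty}{\alpha!}\Big)^{1/|\alpha|},\\
[f]_k:=\max_{|\alpha|\le k}\ \mu_m^{\,k-|\alpha|}\int_0^t\|\partial_{t,x}^\alpha f(t')\|\,dt' .
\end{gather*}
Here $0^0=1$. Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and
scalar product of $L^2(\RR^d)$ or $L^2(\RR^d\times\TT^d)$. Our main result is
the following.

\begin{theorem}[\bf Error estimate]\label{thm:main}
There is a constant $C$, depending only on $d$ and $\lambda$, with the
following property. Suppose that $1\le n\le m\le2n$ and that the medium is of
class $C^m$. Then for all $\eps>0$, $\theta\in\TT^d$ and $t\ge0$,
\begin{align}
\big\|\nabla_{t,x}(u^\eps_\theta-J_\theta V)(t)\big\|
&\le (C\eps)^n[f]_n+(C\eps)^m\,t\,[\partial_tf]_m,\label{eq:main}\\
\big\|(u^\eps_\theta-J_\theta V)(t)\big\|
&\le \eps\,(C\eps)^n[f]_n+(C\eps)^m\,t\,[f]_m .\label{eq:main2}
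\end{align}
\end{theorem}

\begin{remark}\label{rem:main}
{\bf i.} In a periodic medium $\mu_m=0$ and one may take $m=2n$. With the
$n=2k+2$ correctors that give \eqref{eq:ALR}, the error is
$O(\eps^{2k+2}+\eps^{4k+4}t)$. The choice $n=m=\ell$ replaces the $C\ell$
derivatives in \eqref{eq:DGR} by $\ell+1$. Proposition \ref{prop:periodic}
shows that neither the exponent $2n$ nor the number $m+1$ of derivatives in
\eqref{eq:main} can be improved.

{\bf ii.} The projection $P^\eps$ serves only to give a meaning to the
substitution $y=x/\eps+\theta$ for each single $\theta$. Both estimates hold
for $V(t,x,x/\eps+\theta)$ itself, in mean square over $\theta$.

{\bf iii.} The proof does not use that $u$ is scalar. It applies without change
to the symmetric, uniformly positive systems of \cite[Section 6]{ALR}.
\end{remark}

If an error $O(\eps)$ in $L^2$ is acceptable, the profile $v$ alone suffices.

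\begin{corollary}\label{cor:v}
In the setting of Theorem \ref{thm:main},
\[
\|(u^\eps_\theta-v)(t)\|\le C\eps[f]_0+\eps(C\eps)^n[f]_n+(C\eps)^m\,t\,[f]_m .
\]
\end{corollary}

Since $C$ does not depend on $n$, $m$ or the medium, these may be chosen as
functions of $\eps$. Write $\psi_N$ for the Fourier multiplier with symbol
$\psi(\cdot/N)$, where $\psi\in C_0^\infty$ is a fixed real even function equal
to $1$ near the origin.

\begin{corollary}[\bf Life span]\label{cor:life}
Suppose that $f$ is supported in $0\le t\le1$ and that $\eps$ is small. Denote
by $E(t)$ the left side of \eqref{eq:main}. The constants below are independent
of $\eps,\theta,t$.

{\bf i.} If the medium is of class $C^\gamma$, $\gamma>0$, and
$n=\lceil\gamma\rceil$, then $E(t)\le C\eps^\gamma\langle t\rangle$. When
$\gamma\notin\NN$, $V$ is computed from coefficients mollified in $x$ at scale
$\eps$.

{\bf ii.} If the medium is of Gevrey class $\sigma\ge1$, there is a $c>0$ so
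that with $N=c/\eps$ and $n=\lfloor N^{1/\sigma}\rfloor$,
\[
E(t)\le C\|f-\psi_Nf\|_{L^1(\RR;L^2)}
+C\exp(-N^{1/\sigma})\,\langle t\rangle\,\|f\|_{L^1(\RR;L^2)} .
\]
Here $\psi_N$ acts in $(t,x)$, and $V$ is computed from the smoothed source
\eqref{eq:flat}.
\end{corollary}

In an analytic medium the error is therefore smaller than every power of
$\eps$ up to times $e^{c'/\eps}$. It is natural to ask whether a better
homogenized model could last longer, or for all time. The answer is no. Cell
problems are invariant under translation in $y$, so a model derived from them
has a macroscopic field independent of $\theta$. The exact solution eventually
loses this property.

\begin{theorem}[\bf The life span is optimal]\label{thm:lower}
Let $d\ge1$. Put $t_\eps=\eps^{-\gamma}$ for the class $C^\gamma$, $\gamma>0$,
and $t_\eps=\exp(\eps^{-1/\sigma})$ for the Gevrey class $\sigma\ge1$. Each
class contains a medium for which there are
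$f\in C_0^\infty((0,1)\times\RR^d)$, phases $\theta_\pm$ and constants $c,C>0$
such that, for $\eps=2^{-j}$ with $j$ large,
\[
\big\|P^\eps\partial_t\big(u^\eps_{\theta_+}-u^\eps_{\theta_-}\big)(t)\big\|\ge c
\qquad\text{for all }t\ge Ct_\eps .
\]
Consequently, at such times \emph{every} two scale profile $V$ has
$\|\partial_t(u^\eps_\theta-J_\theta V)(t)\|\ge c/2$ for one of the two phases.
\end{theorem}

The theorem concerns the worst medium in each class, and does not exclude
models that use the value of $\theta$. We do not determine the best constant in
the Gevrey exponent.

Several ingredients come from earlier work. Averaging the energy over $\theta$
and restricting it to a truncated ansatz is the method of Smyshlyaev and
Cherednichenko \cite{SC} for static periodic problems. Up to normalization,
$\chi_j$ and $q_j$ are $x$ dependent versions of the spectral correctors of
\cite{BG}, \cite{DGR}. Equation \eqref{eq:chi} describes an almost invariant
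subspace, in the spirit of \cite{PST}. For periodic media, Abdulle and Pouchon
\cite{AP20} showed that $n$ correctors determine the effective tensors to
order $2n$, and found well posed equations without filtering. The power
$\eps^{2n}t$ is thus expected in that case, and \eqref{eq:DGR} reaches it with
$\ell=2n$. Sharp regularity requirements at the lowest order are in \cite{DS},
where a smoothing operator like $P^\eps$ also appears. For elliptic equations,
exponential accuracy is proved in \cite{KMS} for periodic coefficients and in
\cite{NXZ} for analytic multiscale coefficients. The latter paper also shows
that resonance between scales limits the accuracy. The same mechanism is
behind Theorem \ref{thm:lower}.

\subsection{Outline of the paper}

Section \ref{sec:ansatz} bounds the correctors and proves the identity on
which the expansion rests.

Section \ref{sec:filter} introduces an auxiliary two scale solution $U$ with
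bounded frequencies in $x$. It is close to the exact solution, and it is smooth
in $x$ uniformly in time. This smoothness replaces the Fourier analysis that is
available in periodic media.

Section \ref{sec:error} compares $U$ with $V$ and proves Theorem
\ref{thm:main}. Section \ref{sec:life} deduces Corollary \ref{cor:life}.

Appendix \ref{app:ex} contains the examples. Appendices \ref{app:J} and
\ref{app:stab} give the properties of $J_\theta$ and the energy estimate.

\section{Analysis of the two scale ansatz}\label{sec:ansatz}

\subsection{Scaling and norms}

The substitution $(t,x)\to(\eps t,\eps x)$ turns \eqref{eq:wave} and Definition
\ref{def:V} into the same objects with $\eps=1$, coefficients $\rho(\eps x,y)$,
$a(\eps x,y)$, and source $\eps^2f(\eps t,\eps x)$. The final time becomes
$t/\eps$. The quantities $\mu_m$, $[f]_k$, $\|\nabla_{t,x}u\|$ and $\|u\|$ are
multiplied by $\eps$, $\eps^{k+1-d/2}$, $\eps^{1-d/2}$ and $\eps^{-d/2}$. It is
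therefore enough to prove Theorem \ref{thm:main} and Corollary \ref{cor:v} for
$\eps=1$.

\emph{In Sections \ref{sec:ansatz}--\ref{sec:error} and Appendices
\ref{app:J}, \ref{app:stab}, $\eps=1$.} Write
\[
D:=\nabla_x+\nabla_y,\qquad L:=L_0+L_1+L_2,\qquad \caW:=\rho\partial_t^2+L .
\]
Constants $C$ depend only on $d,\lambda$, and $X\lesssim X'$ means
$X\le C^mX'$. Since $m\le2n$, such a factor is admissible in both terms of
\eqref{eq:main} and \eqref{eq:main2}.

Put $\mu:=C_0\mu_m$, with $C_0$ chosen in Lemma \ref{lem:letters}. We use $\mu$
in place of $\mu_m$ in $[f]_k$, which costs a factor $C_0^k$. Fix the final
time $t$. For a function $g$ with values in $L^2(\RR^d;Y)$, define
\[
\|g\|_k:=\max_{|\alpha|\le k}\ \mu^{k-|\alpha|}\,
\sup_{t'\le t}\|\partial_{t,x}^\alpha g(t')\|_{L^2(\RR^d;Y)} .
\]
Define $|g|_k$ in the same way using only derivatives in $x$. The space $Y$ is
$\RR$ for functions independent of $y$, $H^1(\TT^d)$ for profiles,
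$H^{-1}(\TT^d)$ for right sides of cell problems, and $L^2(\TT^d)$ for
gradients and fluxes. For any first derivative $\partial$ in $t$ or $x$,
\begin{equation}\label{eq:basic}
\|\partial g\|_k\le\|g\|_{k+1},\qquad \mu\|g\|_k\le\|g\|_{k+1},\qquad
\|f\|_k\le[\partial_tf]_k\le[f]_{k+1}.
\end{equation}

\subsection{Bounds for the correctors}

By the Lax--Milgram lemma, for $g$ with values in $H^{-1}(\TT^d)$ there is a
unique $Gg$ with $L_0Gg=(I-\Pi)g$ and $\Pi Gg=0$. The operator $G$ is
symmetric. The problem $L_0\phi+\rho c=g$, $\Pi\phi=0$, with $c$ independent of
$y$, has the unique solution
\begin{equation}\label{eq:cell}
c=\brho^{\,-1}\Pi g,\qquad \phi=G(g-\rho c).
\end{equation}
This solves \eqref{eq:chi} and \eqref{eq:q} recursively.

As in \cite{ALR}, we view the correctors as sums of words. The \emph{letters of
order one} are $\partial_t$ and $\partial_{x_i}$. The \emph{letters of order
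zero} are $\Pi$, $G$, $\partial_{y_i}$, the inclusions among the spaces $Y$,
multiplication by $1/\brho$, and multiplication on $L^2(\TT^d)$ by $\rho$ or an
entry of $a$.

\begin{lemma}\label{lem:letters}
If $C_0$ is large enough, each letter of order zero has norm at most $C$ for
$\|\cdot\|_k$ and for $|\cdot|_k$, $0\le k\le m$. Moreover, for
$|\alpha|\le k\le m$,
\begin{equation}\label{eq:comm}
\mu^{k-|\alpha|}\big\|[\partial^\alpha,a]g\big\|_0\le\tfrac\lambda2\,\|g\|_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be $\rho$, $\brho$ or $a$. For a spatial multi-index
$0\ne\beta\le\alpha$,
\[
\binom\alpha\beta\|\partial^\beta b\|_\infty
\le\frac{\alpha!}{(\alpha-\beta)!}\Big(\frac{\mu_m}m\Big)^{|\beta|}
\le\Big(\frac\mu{C_0}\Big)^{|\beta|}.
\]
Leibniz' rule gives
$\mu^{k-|\alpha|}\|[\partial^\alpha,b]g\|_0\le\delta\|g\|_k$ with
$\delta=(1-1/C_0)^{-d}-1$. For large $C_0$ this proves \eqref{eq:comm} and the
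bound for multiplication by $b$.

Let $\phi=Gg$. Difference quotients show that $\phi$ has as many derivatives as
$g$, up to $m$, and
\[
L_0\partial^\alpha\phi=(I-\Pi)\partial^\alpha g+\dive_y[\partial^\alpha,a]\nabla_y\phi .
\]
Hence $\|\phi\|_k\le C(\|g\|_k+\delta\|\phi\|_k)$, and the last term is absorbed
for large $C_0$. For $\phi=g/\brho$ use
$\brho\,\partial^\alpha\phi=\partial^\alpha g-[\partial^\alpha,\brho]\phi$ in
the same way. The other letters commute with $\partial^\alpha$. The proof for
$|\cdot|_k$ is identical.
\end{proof}

Write $R\in\caO_j$ if $R$ is a signed sum of at most $C^{j+1}$ words, each with
at most $C(j+1)$ letters, exactly $j$ of which have order one. Then
\begin{equation}\label{eq:word}
\|Rg\|_{k-j}\le C^{j+1}\|g\|_k,\qquad j\le k\le m .
\end{equation}
If $R$ contains no $\partial_t$, the same bound holds for $|\cdot|_k$. It then
also holds for $R^*$, since the set of letters is closed under transposition,
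up to sign.

\begin{lemma}\label{lem:words}
For $j\le m$, the operators $\chi_j,h_j,q_j,s_j$ belong to $\caO_j$. For
$j\ge1$ one has $\chi_j=\chi_j'\nabla_x$ and $h_j=h_j'\nabla_x$, where
$\chi'_j,h'_j\in\caO_{j-1}$ contain no $\partial_t$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:cell} in \eqref{eq:chi} and \eqref{eq:q} and argue by
induction. The factorization holds because $L_1\chi_0$ and $L_2\chi_0$ end with
$\nabla_x$. It remains to count. There is a $c=c(d)$ so that the words of
$\chi_j,h_j$ have length at most $c(2j-1)$, and their number satisfies
\[
N_j\le c\Big(N_{j-1}+N_{j-2}+\sum_{l=1}^{j-1}N_{j-l}N_l\Big).
\]
Comparison with the Catalan recursion gives $N_j\le C^j$. The words of
$q_j,s_j$ have length at most $c(2j+1)$. Their number satisfies
$N'_j\le c\sum_{l<j}C^{j-l}N'_l$, so it also grows at most geometrically.
\end{proof}

\subsection{An identity for the oscillatory part}

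The next result recovers a two scale function from its mean and its image
under $\caW$. The proof uses the bordered matrix of a Grushin problem,
see \cite{SZ}.

\begin{proposition}\label{prop:identity}
For $0\le l\le m$,
\begin{equation}\label{eq:identity}
I=\sum_{j=0}^l\chi_j\Pi+\sum_{j=0}^{l-1}q_j\caW+q_lL_0-q_{l-1}(L_2+\rho\partial_t^2).
\end{equation}
\end{proposition}

\begin{proof}
Work with formal sums graded by order, discarding orders above $m$. By
\eqref{eq:word} all compositions are defined. With $\chi=\sum\chi_j$ and
similarly $h,q,s$, equations \eqref{eq:chi} and \eqref{eq:q} say that
\[
\begin{pmatrix}\caW&\rho\chi\\ \Pi&0\end{pmatrix}
\begin{pmatrix}q&\chi\\ s&-\partial_t^2-h\end{pmatrix}
=\begin{pmatrix}I&0\\0&I\end{pmatrix}.
\]
The part of order zero of the first matrix is
$(\phi,c)\mapsto(L_0\phi+\rho c,\Pi\phi)$. It is invertible by \eqref{eq:cell}.
The first matrix therefore has a formal left inverse, which must equal its
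right inverse. The upper left entry of the reversed product is
$q\caW+\chi\Pi=I$. The sum of its terms of order at most $l$ is
\eqref{eq:identity}.
\end{proof}

\subsection{Well posedness of the homogenized equation}\label{sec:wp}

Introduce the Hilbert space and the form
\[
\caE:=\{\Phi\in L^2(\RR^d\times\TT^d):D\Phi\in L^2\},\qquad
B(\Psi,\Phi):=(\rho\,\partial_t^2\Psi,\Phi)+(aD\Psi,D\Phi).
\]
Let $S$ be the closure of $TH^\infty(\RR^d)$ in $\caE$. Since $\Pi T=I$, each
$\Phi\in S$ equals $T\phi$ in the sense of distributions, with
$\phi=\Pi\Phi$. For $g$ independent of $y$,
\begin{equation}\label{eq:mean}
(g,\phi)=(g,\Phi),\qquad (g,\nabla\phi)=(g,D\Phi).
\end{equation}
In particular $M\ge\lambda$ and $K\ge-\lambda\Delta$.

A finite energy solution of \eqref{eq:eff} is a function $v$ with
$Tv\in C^\infty(\RR;S)$ and
\begin{equation}\label{eq:weak}
B(Tv+Qf,\Phi)=(f,\Phi)\qquad\text{for all }\Phi\in S .
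\end{equation}
Put $F:=\int_0^tf$. Proposition \ref{prop:stab}, with $g_0=F-\rho\partial_tQf$
and $g_1=-aDQf$, shows that exactly one such solution vanishes for $t\le0$.

\section{A filtered two scale solution}\label{sec:filter}

Let $\kappa\in(0,1/2]$ be a constant depending only on $d,\lambda$. It is fixed
in Lemma \ref{lem:proj}. If $\mu\le\kappa$, let $P$ be the Fourier projection
in $x$ onto $|\xi|\le\kappa$. If $\mu>\kappa$, let $P=0$. In both cases, by
Plancherel's theorem and \eqref{eq:basic},
\begin{equation}\label{eq:bern}
|Pg|_{k+1}\le\kappa|g|_k,\qquad
|(I-P)g|_k\le C|g|_{k+1},\qquad \|(I-P)g\|_k\le C\|g\|_{k+1}.
\end{equation}
For $|\xi|\le1$ and $\ell\in2\pi\ZZ^d$ one has
$|\xi+\ell|\ge\max(|\xi|,|\ell|/2)$. Therefore
\begin{equation}\label{eq:gap}
\|\nabla_x\Phi\|\le\|D\Phi\|,\qquad\|\nabla_y\Phi\|\le2\|D\Phi\|,
\qquad\Phi\in P\caE .
\end{equation}
Using Proposition \ref{prop:stab}, define $U\in C^\infty(\RR;P\caE)$ by
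\begin{equation}\label{eq:U}
B(U,\Phi)=(f,\Phi)\quad\text{for all }\Phi\in P\caE,\qquad U=0\ \text{ for }t\le0 .
\end{equation}
Equivalently, $P(\caW U-f)=0$.

\subsection{Regularity without secular growth}

\begin{proposition}\label{prop:reg}
For $0\le k\le m$, $\ \|\partial_tU\|_k+\|DU\|_k\lesssim[f]_k$.
\end{proposition}

\begin{proof}
Call the left side $E_k(f)$. It is finite since $U=PU$. The energy estimate
gives $E_0(f)\le C[f]_0$. Let $k\ge1$. In $E_k(f)$, the terms with $\alpha=0$
are at most $\mu^kE_0(f)\le C[f]_k$. The solution with source $\partial_tf$ is
$\partial_tU$. By \eqref{eq:gap}, the remaining terms of $\|\partial_tU\|_k$
are at most $E_{k-1}(\partial_tf)$. So are the terms of $\|DU\|_k$ that contain
a time derivative.

It remains to treat $\partial^\alpha=\partial_{x_i}\partial_x^{\alpha'}$. Take
$\Phi=\partial_x^{2\alpha}U$ in \eqref{eq:U} and integrate by parts to find
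\[
\big(\partial^\alpha(aDU),D\partial^\alpha U\big)
=-\big(\partial^{\alpha'}(f-\rho\partial_t^2U),\partial_{x_i}\partial^\alpha U\big).
\]
By \eqref{eq:gap},
\[
\lambda\|D\partial^\alpha U\|\le\|[\partial^\alpha,a]DU\|
+\|\partial^{\alpha'}(f-\rho\partial_t^2U)\| .
\]
After multiplication by $\mu^{k-|\alpha|}$, Lemma \ref{lem:letters} bounds the
right side by $\frac\lambda2\|DU\|_k+[f]_k+CE_{k-1}(\partial_tf)$. Absorbing the
first term gives
\[
E_k(f)\le C\big([f]_k+E_{k-1}(\partial_tf)\big).
\]
Since $[\partial_tf]_{k-1}\le[f]_k$, induction yields $E_k(f)\le C^{k+1}[f]_k$.
\end{proof}

\subsection{Comparison with the exact solution}

Every residual below has the following form.

\begin{definition}\label{def:neg}
A functional $\Phi\mapsto(\partial_tg_0,\Phi)+(g_1,D\Phi)$ is \emph{negligible}
if $g=(g_0,g_1)$ is obtained from $f$ by a linear map that commutes with
$\partial_t$, and $\|g\|_0\lesssim[f]_m$. On $\RR^d$, replace $D$ by $\nabla$.
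\end{definition}

Applying the bound to $\partial_tf$ gives
$\|\partial_tg\|_0\lesssim[\partial_tf]_m$. By Proposition \ref{prop:stab}, a
solution $\Theta$ with negligible right side satisfies
\begin{equation}\label{eq:neg}
\|\partial_t\Theta(t)\|+\|D\Theta(t)\|\lesssim t\,[\partial_tf]_m,\qquad
\|\Theta(t)\|\lesssim t\,[f]_m .
\end{equation}
All our constructions are linear and commute with $\partial_t$, so only the
bound on $\|g\|_0$ has to be checked. Note that \eqref{eq:bern} gives
$|(I-P)F|_0\lesssim|F|_m\le[f]_m$.

\begin{proposition}\label{prop:exact}
For every $\theta$, the difference $\Theta=J_\theta U-u_\theta$ satisfies
\eqref{eq:neg}.
\end{proposition}

\begin{proof}
Write $J=J_\theta$ and $b^\theta(x)=b(x,x+\theta)$. Apply $J$ to
$P(\caW U-f)=0$. By Lemma \ref{lem:J},
\[
\partial_tJP(\rho\,\partial_tU)-\dive JP(aDU)=Pf .
\]
Hence $\rho^\theta\partial_t^2\Theta-\dive a^\theta\nabla\Theta
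=\partial_tg_0-\dive g_1$, where
\[
g_0=\rho^\theta J\partial_tU-JP(\rho\,\partial_tU)-(I-P)F,\qquad
g_1=a^\theta JDU-JP(aDU).
\]
Lemma \ref{lem:alias} and Proposition \ref{prop:reg} give
$\|g\|_0\lesssim[f]_m$.
\end{proof}

\subsection{Expansion of the filtered solution}

Put $p:=m-n$, so that $0\le p\le n$.

\begin{proposition}\label{prop:zeta}
The remainder $\zeta:=U-T\Pi U-Qf$ satisfies
\[
\|\zeta\|_k+\|\zeta\|_{k+1}\lesssim[f]_{n+k},\qquad 0\le k\le p .
\]
\end{proposition}

\begin{proof}
Let $\zeta_l$ be the remainder with $l$ in place of $n$, and let
$r:=\caW U-f$. By \eqref{eq:identity},
\[
\zeta_l=\sum_{j=0}^{l-1}q_jr+q_lL_0U+q_{l-1}\big(f-L_2U-\rho\partial_t^2U\big).
\]
We claim that
\begin{equation}\label{eq:zetal}
\|\zeta_l\|_k\lesssim[f]_{k+l},\qquad k+l\le m .
\end{equation}
The last two terms obey this bound by \eqref{eq:word}, \eqref{eq:gap} and
Proposition \ref{prop:reg}. For the sum, use $Pr=0$ to write
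\[
r=(I-P)\big[\rho\partial_t^2U-\dive_x(aDU)-f\big]-(I-P)\dive_y(aDU).
\]
The bracket is $\lesssim[f]_{k+l}$ in $\|\cdot\|_{k+l-1}$, and $\dive_y(aDU)$
is $\lesssim[f]_{k+l}$ in $\|\cdot\|_{k+l}$. By \eqref{eq:bern},
$\|r\|_{k+j}\lesssim[f]_{k+l}$ for all $j\le l-1$. This proves
\eqref{eq:zetal}.

The case $l=n$ bounds $\|\zeta\|_k$. To bound $\|\zeta\|_{k+1}$, write
\[
\zeta=\zeta_{n-1}-\chi_n'\nabla_x\Pi U-q_{n-2}f .
\]
Apply \eqref{eq:zetal} to the first term. The others are
$\lesssim\|DU\|_{n+k}+\|f\|_{n+k-1}\lesssim[f]_{n+k}$.
\end{proof}

\section{The criminal approximation error}\label{sec:error}

Inserting $\Pi U$ in the homogenized equation would leave a residual of the
size of $\zeta$, and give the theorem only for $m=n$. To do better, we first
remove from $\zeta$ its component along the range of $T$.

\subsection{A projection}

Define $\Lambda:=P\,\brho^{\,-1}T^*\rho\,P$.

\begin{lemma}\label{lem:proj}
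If $\kappa$ is small enough, there is a unique $w=Pw$, independent of $y$, such
that
\[
z:=P(\zeta-Tw)\qquad\text{satisfies}\qquad\Lambda z=0 .
\]
Moreover $|w|_0+|\partial_tw|_0\lesssim[f]_n$, and
\begin{equation}\label{eq:wz}
|w|_k+|\partial_tw|_k+|z|_k+|\partial_tz|_k\lesssim[f]_m
\qquad\text{for all }k\ge p .
\end{equation}
\end{lemma}

\begin{proof}
Let $R\in\caO_j$, $j\le m$, contain no $\partial_t$, and let $0\le k\le m$. With
$k'=\min(k+j,m)$, estimates \eqref{eq:bern} and \eqref{eq:word} give
\[
|PRPg|_k\le\kappa^{k+j-k'}|RPg|_{k'-j}\le C^{j+1}\kappa^{k+j-k'}|Pg|_{k'}
\le C^{j+1}\kappa^j|g|_k ,
\]
where $C$ does not depend on $\kappa$. On the functions $w=Pw$ independent of
$y$,
\[
\Lambda T=\sum_{i,j=0}^n\big(P\,\brho^{\,-1}\chi_i^*\rho\,P\big)\big(P\chi_jP\big).
\]
The term $i=j=0$ is the identity, since $\chi_0^*=\Pi$. The others have total
norm at most $\sum_{i+j\ge1}C^{i+j+2}\kappa^{i+j}$. Fix $\kappa$ so that this
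is at most $1/2$. Then $w=(\Lambda T)^{-1}\Lambda\zeta$, and
\[
|w|_k+|z|_k\lesssim|\zeta|_k,\qquad
|\partial_tw|_k+|\partial_tz|_k\lesssim|\partial_t\zeta|_k,\qquad 0\le k\le p .
\]
Use Proposition \ref{prop:zeta} with $k=0$ and with $k=p$. The cases $k>p$ of
\eqref{eq:wz} follow from \eqref{eq:bern}.
\end{proof}

\subsection{Formula for the residual}

Set
\[
\widetilde V:=T(\Pi U+w)+Qf,\qquad z':=(I-P)(\zeta-Tw),
\]
so that $U-\widetilde V=\zeta-Tw=z+z'$. By \eqref{eq:bern} and Lemma
\ref{lem:words},
\[
|Tw|_0+|Tw|_1+|T\partial_tw|_0\lesssim|w|_0+|\partial_tw|_0 .
\]
Together with Proposition \ref{prop:zeta} and Lemma \ref{lem:proj}, this gives
\begin{equation}\label{eq:nonsec}
\|U-\widetilde V\|_0+\|\partial_t(U-\widetilde V)\|_0+\|D(U-\widetilde V)\|_0
\lesssim[f]_n .
\end{equation}
The difference $V-\widetilde V$ takes values in $S$ and vanishes for $t\le0$.
By \eqref{eq:weak}, for $\Phi\in S$,
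\begin{equation}\label{eq:res}
B(V-\widetilde V,\Phi)=\big[(f,\Phi)-B(U,\Phi)\big]+B(z',\Phi)+B(z,\Phi).
\end{equation}

To compute the last term, put
\[
T_i:=\sum_{j\le i}\chi_j,\qquad \eta_i:=\brho^{\,-1}T_i^*\rho z,\qquad 0\le i\le n .
\]
Summing \eqref{eq:chi} over $j\le n$ yields
\[
LT=\rho\sum_{l=1}^nT_{n-l}h_l+L_1\chi_n+L_2\chi_{n-1}+L_2\chi_n .
\]
Therefore, for $\phi\in H^\infty(\RR^d)$,
\begin{equation}\label{eq:Bz}
\begin{aligned}
B(z,T\phi)={}&(\brho\,\partial_t^2\eta_n,\phi)
+\sum_{l=1}^n(\brho\,\eta_{n-l},h_l'\nabla\phi)\\
&+\big(a\nabla_xz,(\nabla_y\chi_n+\nabla_x\chi_{n-1})\phi\big)
+\big(aDz,\nabla_x\chi_n\phi\big).
\end{aligned}
\end{equation}

\subsection{Estimates for the residual}

\begin{lemma}\label{lem:res}
Each of the three terms on the right of \eqref{eq:res} is negligible on $S$.
\end{lemma}

\begin{proof}
\emph{First term.} Since $P\Phi\in P\caE$, equation \eqref{eq:U} shows that
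this term equals
\[
\big(\partial_t(I-P)(F-\rho\,\partial_tU),\Phi\big)-\big((I-P)aDU,D\Phi\big).
\]
It is negligible by \eqref{eq:bern} and Proposition \ref{prop:reg} with $k=m$.

\emph{Second term.} Here $g_0=\rho\,\partial_tz'$ and $g_1=aDz'$. As $Pz'=0$,
it suffices to bound $|\partial_tz'|_0+|z'|_1$. The contribution of $\zeta$ is
$\lesssim\|\zeta\|_{p+1}\lesssim[f]_m$. In the contribution of $Tw$, the term
$(I-P)w$ vanishes. For $1\le j\le n$,
\begin{align*}
|(I-P)\chi_jw|_1&\lesssim|\chi_j'\nabla w|_{m-j+1}\lesssim|w|_{m+1},\\
|(I-P)\chi_j\partial_tw|_0&\lesssim|\chi_j\partial_tw|_{m-j}\lesssim|\partial_tw|_m .
\end{align*}
Both are $\lesssim[f]_m$ by \eqref{eq:wz}.

\emph{Third term.} By \eqref{eq:mean} and density, it suffices to write
\eqref{eq:Bz} as $(\partial_tg_0,\phi)+(g_1,\nabla\phi)$, with $g$ independent
of $y$ and $\|g\|_0\lesssim[f]_m$.

On the second line of \eqref{eq:Bz}, the operators acting on $\nabla\phi$
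belong to $\caO_{n-1}$ and $\caO_n$. Transposing them gives a contribution to
$g_1$ of norm
\[
\lesssim|\nabla_xz|_{n-1}+|Dz|_n\lesssim|z|_n+|z|_{n+1}\lesssim[f]_m .
\]
The last step uses \eqref{eq:wz} with $n\ge p$, that is, $m\le2n$.

For the first line take $g_0=\brho\,\partial_t\eta_n$, and transpose
$h_l'\in\caO_{l-1}$. It remains to prove
\begin{equation}\label{eq:eta}
|\partial_t\eta_n|_0\lesssim[f]_m,\qquad
|\eta_{n-l}|_{l-1}\lesssim[f]_m\quad(1\le l\le n).
\end{equation}
Write $\eta_i=\sum_{j\le i}R_jz$ with $R_j:=\brho^{\,-1}\chi_j^*\rho\in\caO_j$.
By Lemma \ref{lem:proj}, $P\eta_n=\Lambda z=0$. Thus
\[
|\partial_t\eta_n|_0\le\sum_{j\le n}|(I-P)R_j\partial_tz|_0
\lesssim\sum_{j\le n}|R_j\partial_tz|_{m-j}\lesssim|\partial_tz|_m .
\]
The identity $P\eta_n=0$ also gives
\[
\eta_{n-l}=\sum_{j\le n-l}(I-P)R_jz-\sum_{n-l<j\le n}PR_jz .
\]
In the first sum $l-1\le m-j$, so
$|(I-P)R_jz|_{l-1}\lesssim|R_jz|_{m-j}\lesssim|z|_m$. In the second sum
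$l-1\ge n-j$, so $|PR_jz|_{l-1}\le|R_jz|_{n-j}\lesssim|z|_n$. Now
\eqref{eq:eta} follows from \eqref{eq:wz}.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:res}, $\Theta=V-\widetilde V$ satisfies \eqref{eq:neg}.
Adding \eqref{eq:nonsec} yields
\begin{equation}\label{eq:UV}
\begin{aligned}
\|\partial_t(U-V)(t)\|+\|D(U-V)(t)\|&\lesssim[f]_n+t\,[\partial_tf]_m,\\
\|(U-V)(t)\|&\lesssim[f]_n+t\,[f]_m .
\end{aligned}
\end{equation}
Write $u_\theta-J_\theta V=(u_\theta-J_\theta U)+J_\theta(U-V)$. Proposition
\ref{prop:exact} bounds the first term. Lemma \ref{lem:J} and \eqref{eq:UV}
bound the second. This proves the theorem. \qed

\medskip
Part {\bf ii} of Remark \ref{rem:main} follows in the same way, because
$J_\theta U=U(t,x,x+\theta)$ and
$\int_{\TT^d}\|\Phi(\cdot,\cdot+\theta)\|^2d\theta=\|\Phi\|^2$.

\begin{proof}[Proof of Corollary \ref{cor:v}]
Since $v=\Pi V$,
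\[
u_\theta-v=(u_\theta-J_\theta U)+J_\theta(U-\Pi U)+\Pi(U-V).
\]
By Poincar\'e's inequality, \eqref{eq:gap} and the energy estimate, the middle
term has norm at most $C[f]_0$. The others are bounded by Proposition
\ref{prop:exact} and \eqref{eq:UV}.
\end{proof}

\section{H\"older and Gevrey media}\label{sec:life}

This section proves Corollary \ref{cor:life}. The parameter $\eps$ is restored,
and $m=n$.

\subsection{Finite regularity}

For integer $\gamma$ the claim is a case of Theorem \ref{thm:main}. Otherwise,
replace each coefficient $b$ by $b_\eps:=\psi_{1/\eps}b$, with $\psi_{1/\eps}$
acting in $x$. The standard estimates for mollifiers give
\[
\|b-b_\eps\|_\infty\le C\eps^\gamma,\qquad
\|\partial_x^\alpha b_\eps\|_\infty\le
\begin{cases}C,&|\alpha|<m,\\ C\eps^{\gamma-m},&|\alpha|=m.\end{cases}
\]
For small $\eps$ the new medium satisfies the ellipticity bounds with
$\lambda/2$, and $(\eps\mu_m)^m\le C\eps^\gamma$. Since
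$[f]_m+[\partial_tf]_m\le C(1+\mu_m)^m$, Theorem \ref{thm:main} bounds the
error for the new medium by $C\eps^\gamma\langle t\rangle$.

The difference of the exact solutions for the two media solves the new wave
equation with $g_0=(\rho_\eps-\rho)\partial_tu^\eps_\theta$ and
$g_1=(a_\eps-a)\nabla u^\eps_\theta$. Here $\|\partial_tg\|\le C\eps^\gamma$.
By Proposition \ref{prop:stab}, the energy norm of the difference is at most
$C\eps^\gamma t$. This proves {\bf i}.

\subsection{Gevrey regularity}

Since $\alpha!\le m^{|\alpha|}$ for $|\alpha|\le m$, one has
$\mu_m\le Am^\sigma\le AN$. Choose a smooth function $0\le\vartheta\le1$ that
vanishes for $t\le-1$, equals $1$ for $t\ge0$, and satisfies
$|\vartheta^{(k)}|\le(Cm)^k$ for $k\le m+1$. It is obtained by convolving a
step function with $m+1$ bumps of width comparable to $1/m$. Put
\begin{equation}\label{eq:flat}
f^\flat:=\vartheta(t)\,\psi_Nf .
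\end{equation}
Then $f-f^\flat=\vartheta\,(f-\psi_Nf)$. By the energy estimate, replacing $f$
by $f^\flat$ changes the exact solution by at most
$C\|f-\psi_Nf\|_{L^1(\RR;L^2)}$ in energy, uniformly in time.

Apply Theorem \ref{thm:main} to $f^\flat$, starting at time $-1$. Bernstein's
inequality and $m\le N$ give, with $C_1$ independent of $c$,
\[
[f^\flat]_m\le(C_1N)^m\|f\|_{L^1(\RR;L^2)},\qquad
[\partial_tf^\flat]_m\le(C_1N)^{m+1}\|f\|_{L^1(\RR;L^2)} .
\]
The error for $f^\flat$ is therefore at most
$(CC_1c)^m\big(1+C_1N(t+1)\big)\|f\|_{L^1(\RR;L^2)}$. Choose $c$ so that
$CC_1c\le e^{-2}$. Since $Ne^{-2m}\le C\exp(-N^{1/\sigma})$, this proves
{\bf ii}. \qed

\appendix

\section{Examples that saturate the estimates}\label{app:ex}

\subsection{Media with constant impedance}

Fix $0\ne f_0\in C_0^\infty((0,1)\times\RR^d)$, nonnegative and radial in $x$.
Put $f=\partial_tf_0$. Let $w$ and $w_0$ be the solutions of
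$\partial_t^2w-\Delta w=f$ and $\partial_t^2w_0-\Delta w_0=f_0$ that vanish for
$t\le0$. Put $\omega:=\partial_tw$. For $t\ge1$,
\begin{equation}\label{eq:omega}
\widehat\omega(t,\xi)=\operatorname{Re}\big(e^{it|\xi|}H(\xi)\big),\qquad
H(\xi):=\int e^{-it'|\xi|}\widehat f(t',\xi)\,dt' ,
\end{equation}
and $H(\xi)\ne0$ for small $\xi\ne0$. By the Riemann--Lebesgue lemma,
$\|\omega(t)\|$ has a positive limit as $t\to\infty$.

The function $\omega$ is concentrated near the light cone. To see this, use
Klainerman's vector fields $X_0=t\partial_t+z\cdot\nabla_z$ and
$X_i=z_i\partial_t+t\partial_{z_i}$. Each $X_iw_0$ solves a wave equation with
source in $C_0^\infty$, so $X_iw=X_i\partial_tw_0$ is bounded in $L^2$. The
identity $(t^2-|z|^2)\partial_t=tX_0-\sum_{i\ge1}z_iX_i$ then gives
\begin{equation}\label{eq:shell}
\sup_{t\ge0}\big\|(t-|z|)\,\omega(t,z)\big\|<\infty .
\end{equation}

\begin{lemma}\label{lem:imp}
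Suppose that $\beta=\beta_\eps\in C^1(\RR)$ satisfies $|\beta'|\le1/2$ and
tends to $0$ locally uniformly as $\eps\to0$. Let $u$ be the solution of the
wave equation with source $f$, density $r=1+\beta'(x_1)$ and matrix
$\operatorname{diag}(1/r,r,\dots,r)$. With
$Z(x):=(x_1+\beta(x_1),x_2,\dots,x_d)$,
\[
\sup_t\big\|\partial_tu(t)-\omega(t,Z(\cdot))\big\|\to0 .
\]
\end{lemma}

\begin{proof}
A change of variables shows that $u=\widetilde w(t,Z(x))$, where
$\widetilde w$ solves the free wave equation with source
$\widetilde f=(f/r)\circ Z^{-1}$. These sources have a common compact support,
and each of their time derivatives is bounded in $L^2$. For test functions
$\phi$,
\[
\int\widetilde f\phi\,dz=\int f\,(\phi\circ Z)\,dx\to\int f\phi\,dx,
\]
and likewise for $\partial_t\widetilde f$. By Rellich's theorem and dominated
convergence, $\widetilde f\to f$ in $W^{1,1}(\RR;H^{-1})$. Write
$\widetilde f-f=g-\dive\nabla g$ with $g=(1-\Delta)^{-1}(\widetilde f-f)$.
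Proposition \ref{prop:stab} gives
$\sup_t\|\partial_t(\widetilde w-w)\|\to0$.
\end{proof}

\subsection{Homogenization is inaccurate beyond $t_\eps$}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For a complex function $\Gamma$ with $|\Gamma|\le1/2$, take
\[
\rho(x,y)=1+\operatorname{Re}\big(\Gamma(x_1)e^{2\pi iy_1}\big),\qquad
a=\operatorname{diag}(1/\rho,\rho,\dots,\rho).
\]
The medium has the same regularity class as $\Gamma$. The phases $\theta_+=0$
and $\theta_-=(1/2,0,\dots,0)$ give the densities $1\pm\beta'(x_1)$, where
\[
\beta(x_1)=\operatorname{Re}\int_0^{x_1}\Gamma(\tau)e^{2\pi i\tau/\eps}\,d\tau .
\]
Let $R$ be a large number, depending only on $f$ and fixed below. We choose
$\Gamma$ so that, for $\eps=2^{-j}$ and $j\to\infty$,
\begin{equation}\label{eq:beta}
\beta\to0\ \text{ locally uniformly},\qquad
\beta(x_1)>3R\ \text{ for }x_1\ge Ct_\eps .
\end{equation}
Write $N_k=2^k$, and note that $|N_j-N_k|\ge1/(2\eps)$ for $k\ne j$.

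For the Gevrey class, take
\[
\Gamma(\tau)=\sum_{k\ge k_0}c_ke^{-2\pi iN_k\tau},\qquad c_k=\exp(-N_k^{1/\sigma}),
\]
with $k_0$ so large that $\sum c_k\le1/2$. Since
$\sum_kN_k^lc_k\le C^{l+1}(l!)^\sigma$, the function $\Gamma$ is in the class.
Integration gives $\beta(x_1)=c_jx_1+O(\eps)$, which implies \eqref{eq:beta}.

For the class $C^\gamma$, choose $0\ne\varphi\in C_0^\infty((1,2^\gamma))$ with
$0\le\varphi\le1$, and $\ell\ge1$ with $\ell\int\varphi>4R$. Take
\[
\Gamma(\tau)=\sum_{k\ge1}c_k\,\varphi(c_k\tau/\ell)\,e^{-2\pi iN_k\tau},\qquad
c_k=\tfrac12N_k^{-\gamma}.
\]
The terms have disjoint supports and are bounded in $C^\gamma$, so
$\Gamma\in C^\gamma$. Integration by parts shows that the terms $k\ne j$
contribute $O(\eps)$ to $\beta$. The term $k=j$ contributes $0$ for
$x_1\le\ell/c_j$, and $\ell\int\varphi$ for $x_1\ge2^\gamma\ell/c_j$. Again
\eqref{eq:beta} holds.

Let $Z_\pm$ be the maps associated with $\pm\beta$. Their Jacobians lie in
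$[1/2,3/2]$. For $t\ge\max(2R,6Ct_\eps)$ define
\[
\Sigma:=Z_+^{-1}\big\{z:\ \big||z|-t\big|\le R,\ z_1\ge|z|/2\big\}.
\]
Since $\omega$ is radial, \eqref{eq:omega} and \eqref{eq:shell} give
$\|\omega(t,Z_+)\|_{L^2(\Sigma)}\ge c_1-C_2/R$ for large $t$. Here $c_1>0$ and
$C_2$ depend only on $f$.

On $\Sigma$ one has $x_1\ge|Z_+|/3\ge t/6$, so $\beta(x_1)>3R$. Therefore
\[
|Z_+|-|Z_-|=\frac{4x_1\beta(x_1)}{|Z_+|+|Z_-|}\ge\frac23\,\beta(x_1)>2R .
\]
Thus $|Z_-|<t-R$ on $\Sigma$, and \eqref{eq:shell} gives
$\|\omega(t,Z_-)\|_{L^2(\Sigma)}\le C_2/R$. Fix $R=4C_2/c_1$. By Lemma
\ref{lem:imp},
\[
\big\|\partial_t(u^\eps_{\theta_+}-u^\eps_{\theta_-})(t)\big\|\ge c_1/2-o(1).
\]
The energy estimate for $\partial_tu^\eps_\theta$ gives
$\|(I-P^\eps)\partial_tu^\eps_\theta\|\le\eps\|\nabla\partial_tu^\eps_\theta\|\le C\eps$.
This proves the first assertion. The second follows because
$P^\eps J_\theta V=P^\eps\Pi V$ does not depend on $\theta$, by Lemma
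\ref{lem:J}.
\end{proof}

\subsection{Sharpness for periodic media}

\begin{proposition}\label{prop:periodic}
Let $d=1$, $\theta=0$, and $\rho=1/a=1+\varphi'(y)$ with
$\varphi(y)=(4\pi)^{-1}\sin2\pi y$. Let $n\ge1$ and let $f$ be as above. At
$t=\eps^{-2n}$ the left side of \eqref{eq:main} is bounded away from zero as
$\eps\to0$. Moreover, for this medium \eqref{eq:main} is false, for every value
of $C$, if $[\partial_tf]_m$ is replaced by
$\sum_{|\alpha|\le m}\|\partial^\alpha_{t,x}f\|_{L^1((0,t);L^2)}$.
\end{proposition}

\begin{proof}
For small $k$, the function $\Psi=e^{ik\varphi}/\Pi e^{ik\varphi}$ lies in the
kernel of the Hermitian form
\[
\mathfrak q(\Phi)=\int_\TT a|(\partial_y+ik)\Phi|^2-k^2\rho|\Phi|^2\,dy .
\]
Expand $\Psi=\sum(ik)^jp_j(\varphi)$, where $p_j$ is a polynomial of exact
degree $j$. By uniqueness in \eqref{eq:chi}, the symbol of $T$ at
$k=\eps\xi$ is the Taylor polynomial $\Psi_n$ of degree $n$. Hence
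\[
\mathfrak q(\Psi_n)=\mathfrak q(\Psi-\Psi_n)=b_nk^{2n+2}+O(k^{2n+3}),\qquad
b_n=\int_\TT a|\partial_yp_{n+1}(\varphi)|^2dy>0 .
\]
For $|\xi|\le1$, the time frequency of \eqref{eq:eff} is therefore
$|\xi|+\frac12b_n\eps^{2n}|\xi|^{2n+1}+O(\eps^{2n+1})$. The symbol of $M$ is
$1+O(\eps)$. The right side of \eqref{eq:eff} has transform
$\widehat f+O(\eps)$ and is supported in $0\le t\le1$. At $t=\eps^{-2n}$ this
gives
\[
\partial_t\widehat v=\operatorname{Re}\big(e^{it|\xi|+i\delta(\xi)}H(\xi)\big)+O(\eps),
\qquad\delta(\xi)=\tfrac12b_n|\xi|^{2n+1}.
\]
On $|\xi|\le1$ the transforms of $J_0V$ and $v$ agree. By Lemma \ref{lem:imp}
with $\beta=\eps\varphi(x/\eps)$, and the bound on $\|\partial_z\omega\|$, one
has $\partial_tu^\eps_0=\omega+o(1)$ in $L^2$ uniformly in $t$. By
\eqref{eq:omega} and the Riemann--Lebesgue lemma,
\[
\int_{|\xi|\le1}|\partial_t\widehat v-\widehat\omega|^2d\xi
\to\frac12\int_{|\xi|\le1}|e^{i\delta}-1|^2|H|^2d\xi>0 .
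\]
This proves the first assertion.

Suppose that the modified estimate holds with a constant $C$. Fix $\eps_0$ so
small that the error at $t_0=\eps_0^{-2n}$ exceeds $(C\eps_0)^n[f]_n$. Apply
the estimate with period $\nu\eps_0$, time $\nu t_0$ and source
$\nu^{-2}f(t/\nu,x/\nu)$. The error and the first term on the right are both
multiplied by $\nu^{-1/2}$. The second term is $O(\nu^{1/2})$. Letting
$\nu\to0$ gives a contradiction.
\end{proof}

\section{Evaluation of two scale functions}\label{app:J}

Here $\eps=1$, $J=J_\theta$, and $P^1$ is the projection onto $|\xi|\le1$.

\begin{lemma}\label{lem:J}
For $\Phi\in L^2(\RR^d\times\TT^d)$, one has $\|J\Phi\|=\|P^1\Phi\|$ and
$P^1J\Phi=P^1\Pi\Phi$. If a component $D_i\Phi$ belongs to $L^2$, then
$\partial_iJ\Phi=JD_i\Phi$. The analogous identity holds for the divergence.
\end{lemma}

\begin{proof}
We may suppose that $\Phi=P^1\Phi$. For almost every $y$, the function
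$|\Phi(\cdot,y)|^2$ has spectrum in $|\xi|\le2$. Poisson's formula gives
$\sum_{k\in\ZZ^d}|\Phi(x+k,y)|^2=\|\Phi(\cdot,y)\|^2$ for all $x$. Put
$y=x+\theta$ and integrate over $x\in[0,1)^d$ to obtain the first identity. By
continuity, if $\Phi=\sum_{\ell\in2\pi\ZZ^d}\Phi_\ell(x)e^{i\ell\cdot y}$, then
$J\Phi=\sum_\ell\Phi_\ell(x)e^{i\ell\cdot(x+\theta)}$. The terms have disjoint
spectra, and the remaining identities hold term by term.
\end{proof}

\begin{lemma}\label{lem:alias}
Let $b$ be $\rho$ or $a$, and $b^\theta(x)=b(x,x+\theta)$. If $g=Pg$, then
\[
|b^\theta Jg-JP(bg)|_0\lesssim|g|_m .
\]
\end{lemma}

\begin{proof}
Split $b=b'+b''$ with a fixed smooth Fourier cutoff in $x$, so that $b'$ has
spectrum in $|\xi|\le1/2$ and $b''$ has spectrum in $|\xi|\ge1/4$. There are
fixed kernels $k_i\in L^1(\RR^d)$ such that
$b''=\sum_ik_i*\partial_{x_i}b''$. Iterating $m$ times gives
\[
\|b''\|_\infty\lesssim\max_{|\alpha|=m}\|\partial_x^\alpha b\|_\infty\le\mu^m .
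\]
Since $\kappa\le1/2$, the product $b'g$ has spectrum in $|\xi|\le1$. Hence
$J(b'g)=b'^\theta Jg$, and
\[
b^\theta Jg-JP(bg)=b''^\theta Jg-J(b''g)+J(I-P)(bg).
\]
The first two terms are $\lesssim\mu^m|g|_0\le|g|_m$. The last is
$\lesssim|bg|_m\lesssim|g|_m$ by \eqref{eq:bern} and Lemma \ref{lem:letters}.
\end{proof}

\section{Stability estimate}\label{app:stab}

The following standard estimate is a variant of \cite[Appendix C]{ALR}.

\begin{proposition}\label{prop:stab}
Let $S$ be any closed subspace of $\caE$. Suppose that
$g=(g_0,g_1)\in C^\infty(\RR;L^2)$ vanishes for $t\le0$. There is a unique
$\Theta\in C^\infty(\RR;S)$ that vanishes for $t\le0$ and satisfies
\[
B(\Theta,\Phi)=(\partial_tg_0,\Phi)+(g_1,D\Phi)\qquad\text{for all }\Phi\in S .
\]
With $C$ depending only on $\lambda$,
\[
\|\partial_t\Theta(t)\|+\|D\Theta(t)\|\le C\int_0^t\|\partial_tg\|\,dt',\qquad
\|\Theta(t)\|\le C\int_0^t\|g\|\,dt' .
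\]
The same holds on $H^1(\RR^d)$, with $\nabla$ in place of $D$, for any
measurable coefficients that satisfy the ellipticity bounds.
\end{proposition}

\begin{proof}
Let $\mathcal A\ge0$ be the selfadjoint operator defined by the form
$(aD\,\cdot,D\,\cdot)$ on the closure of $S$ in $L^2(\rho\,dx\,dy)$. Let
$Y(t)\in S$ be such that $(aDY,D\Phi)+(\rho Y,\Phi)$ equals the right side for
all $\Phi\in S$. The problem becomes
$(\partial_t^2+\mathcal A)(\Theta-Y)=Y-\partial_t^2Y$. The spectral theorem
gives a unique solution.

Take $\Phi=\partial_t\Theta$ and integrate by parts in time. Then
$\frac12(\rho\,\partial_t\Theta,\partial_t\Theta)+\frac12(aD\Theta,D\Theta)$
equals
\[
\int_0^t\big[(\partial_tg_0,\partial_t\Theta)-(\partial_tg_1,D\Theta)\big]dt'
+(g_1(t),D\Theta(t)).
\]
This is at most
$C\sup_{[0,t]}(\|\partial_t\Theta\|+\|D\Theta\|)\int_0^t\|\partial_tg\|\,dt'$.
Taking the supremum in time proves the first estimate. The second is the first
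applied to $\int_0^t\Theta$.
\end{proof}

\end{document}
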